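\documentclass[oneside,reqno,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\RW}{\mathcal{RW}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\oo}{\mathfrak{o}}

\title{A residue trace on Rabinowitz Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

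\begin{abstract}
We give a short proof of the theorem of Bae, Jeong and Kim that the derived Rabinowitz Fukaya category of a $2n$-dimensional Liouville domain is $(n-1)$-Calabi--Yau exactly when the wrapped Floer cohomology of a generating set is finite-dimensional in each degree. The pairing comes from one trace, the coboundary of a count of discs without outputs. Under the original hypothesis $2c_1=0$, the conclusion holds up to an orientation twist. The example $T^*\R P^2$ shows that this twist cannot be omitted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{section:introduction}

Rabinowitz Floer homology goes back to Cieliebak and Frauenfelder \cite{CF09}. For a Liouville domain $M$ of dimension $2n$, it measures the difference between symplectic homology and symplectic cohomology \cite{CFO10}, and it can be computed by the cone of a continuation map between them \cite{Ven18}. Ganatra, Gao and Venkatesh \cite{GGV22} made the Lagrangian version of this cone into an $A_\infty$-category $\RW(M)$, the \emph{Rabinowitz Fukaya category}. Bae, Jeong and Kim \cite{BJK23} gave a construction with linear Hamiltonians, which is the one used here. They then studied when the split-closed derived category $D^\pi\RW(M)$ has a duality of the following kind.

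\begin{dfn}\label{dfn:cy}
Let $\mathcal T$ be a triangulated category over a field $\K$ and let $\sigma$ be an autoequivalence. We call $\mathcal T$ \emph{$\sigma$-twisted $d$-Calabi--Yau} if its morphism spaces are finite-dimensional and there are isomorphisms
$$\Hom_{\mathcal T}(X,Y)\cong\Hom_{\mathcal T}(Y,\sigma X[d])^\vee$$
natural in both $X$ and $Y$. For $\sigma=\id$, we call $\mathcal T$ \emph{$d$-Calabi--Yau}.
\end{dfn}

When $2c_1(M)=0$, Floer complexes are graded by choosing a quadratic complex volume form $\eta^2$. Its local square roots define a rank one local system $\oo$ over $\K$, and tensoring with $\oo$ defines an involution $\sigma$ of $D^\pi\RW(M)$; see Subsection \ref{subsection:sigma}. The system $\oo$ is trivial if $\eta^2$ is the square of a complex volume form, or if $\operatorname{char}\K=2$. In these cases $\sigma=\id$, and the symbol $\sigma$ can be erased throughout the paper.

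\begin{thm}\label{thm:main}
Let $M$ be a $2n$-dimensional Liouville domain with $2c_1(M)=0$, and fix $b\in H^2(M;\Z/2)$. Suppose that the wrapped Fukaya category $\W_b(M)$ is generated by a finite or countable collection $\{L_i\}_{i\in I}$ of admissible Lagrangians. The following conditions are equivalent.
\begin{enumerate}
\item\label{c1} $D^\pi\RW(M)$ is $\sigma$-twisted $(n-1)$-Calabi--Yau.
\item\label{c2} Every Rabinowitz Floer cohomology group $RFH^k(L_i,L_j)$ is finite-dimensional.
\item\label{c3} Every wrapped Floer cohomology group $HW^k(L_i,L_j)$ is finite-dimensional.
\end{enumerate}
Moreover, $D^\pi\RW(M)$ is $(n-1)$-Calabi--Yau if and only if these conditions hold and $\sigma\cong\id$.
\end{thm}

For trivial $\oo$, this is exactly \cite[Theorem 1.2]{BJK23}. That theorem is stated without $\sigma$ for all $M$ with $2c_1(M)=0$. We do not prove it in that form, because it is false: Proposition \ref{prop:rp2} gives a counterexample with $M=D^*\R P^2$. What fails there is naturality in $X$, which \cite[Section 3.3]{BJK23} treats by analogy with naturality in $Y$. Theorem \ref{thm:main} keeps the original hypotheses and determines exactly when the original conclusion holds.

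The closest later result is due to Gao \cite{Gao24}. For non-degenerate Liouville manifolds with $c_1=0$, he constructs a non-degenerate trace on the Hochschild complex of the category of \cite{GGV22}. His proof uses the smooth Calabi--Yau structure on the wrapped category, the identification of $\RW$ with a formal punctured neighborhood of infinity, and an abstract residue on the latter. He leaves open a construction of the trace by counting discs. In the linear model such a construction is short, and it needs none of these inputs.

The implication \eqref{c1} $\Rightarrow$ \eqref{c2} is part of Definition \ref{dfn:cy}. The others are proved in three steps.

\emph{The trace.} Elements of the Rabinowitz complex are Laurent series, graded by a weight that records the slope of the Hamiltonian. When the total weight of the inputs is at most zero, Floer's equation makes sense on a disc with no output. Counting such discs gives a functional $T$ on Hochschild chains, closed in weights $\leq0$. Extend $T$ by zero and put
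$$\tr=T\circ\partial,$$
where $\partial$ is the Hochschild differential. This is closed because $\partial^2=0$. It only sees weight one, so it is defined on Laurent series, even though $T$ is not.

\emph{Non-degeneracy.} The group $RFH^*$ is an extension of the kernel of a map $\kappa$ by its cokernel, where $\kappa$ goes from an inverse limit of Floer groups to a direct limit. Poincar\'e duality makes the kernel of $\kappa$ for one pair of Lagrangians dual to the cokernel for the opposite pair. This gives both non-degeneracy and \eqref{c2} $\Leftrightarrow$ \eqref{c3}.

\emph{Extension.} A trace on Hochschild chains extends to twisted complexes and is natural in both variables. The five lemma then gives \eqref{c1}.

Thus one trace replaces the three duality chain maps of \cite{BJK23}, their compatibility diagram, and the variable-by-variable extension. The Morse model and the comparisons of truncated telescopes used there are replaced by linear algebra on cohomology.

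Several ideas are borrowed. Pairing two classes by multiplying them and integrating is the approach of \cite{CHO20,BJK23}, and the factorization of $\kappa$ through a finite-dimensional space gives \eqref{c2} $\Rightarrow$ \eqref{c3} as in \cite{BJK23}. Our domains are those that Ritter and Smith \cite{RS17} use for the open-closed map, with the interior puncture filled in. Traces from discs without outputs are standard for compact Lagrangians \cite{Sei08,Gan19}. The analogy with Tate's residue \cite{Tat68} appears in \cite{Gao24}; see also \cite{CO24}.

Section \ref{section:rw} recalls the category and describes its cohomology. Section \ref{section:cy} proves Theorem \ref{thm:main}, and Section \ref{section:example} contains the counterexample.

\section{The Rabinowitz Fukaya category}\label{section:rw}

We recall the definition of $\RW(M)$ from \cite[Section 2]{BJK23}, which extends the construction of Abouzaid and Seidel \cite{AS10} to negative slopes. The definition of this $A_\infty$-category is all that we take from \cite{BJK23}. Transversality, compactness, gluing and orientations for Floer's equation are used in their standard form \cite{AS10,Sei08}.

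\subsection{Floer cohomology}
Let $\widehat M$ be the completion of $M$, with radial coordinate $r$. An \emph{admissible} Lagrangian is exact, has a cylindrical Legendrian end, is graded with respect to $\eta^2$, and carries a Pin structure relative to $b$. Call $\nu\in\R$ a \emph{slope} for $(L_0,L_1)$ if the time $\nu$ Reeb flow takes no point of $\partial L_0$ to $\partial L_1$.

A generic Hamiltonian equal to $\nu(r-1)$ on $\{r\geq2\}$ and a generic almost complex structure of contact type define a finite-dimensional Floer complex, with differential $\delta$. It is the sum of the $\K$-orientation lines $o_x$ of the chords $x$, placed in degrees $|x|$. Its cohomology $HF^*(L_0,L_1;\nu)$ is independent of choices, and continuation maps make these groups a direct system in $\nu$.

For each pair of Lagrangians in the collection, one fixes an increasing sequence of slopes $(\tau_w)_{w\in\Z}$, with Floer data, such that
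\begin{equation}\label{eq:slopes}
\tau_0<0<\tau_1,\qquad \lim_{w\to\pm\infty}\tau_w=\pm\infty,\qquad \tau^{L_1,L_2}_v+\tau^{L_0,L_1}_w\leq\tau^{L_0,L_2}_{v+w}.
\end{equation}
We write $C_w=C_w(L_0,L_1)$ for the complex of slope $\tau_w$ and $c:C_w\to C_{w+1}$ for the continuation map.

\subsection{The $A_\infty$-structure}
Let $q$ be a formal variable of degree $-1$. The Rabinowitz complex $RFC^*(L_0,L_1)$ consists, in each degree, of the series
$$x+yq=\sum_{w\in\Z}(x_w+y_wq),\qquad x_w,y_w\in C_w,\qquad x_w=y_w=0\text{ for }w\gg0.$$
Its differential is
\begin{equation}\label{eq:mu1}
\mu^1(x+yq)=(-1)^{|x|}\delta x+(-1)^{|y|}\big(cy-y+(\delta y)q\big),
\end{equation}
and its cohomology is $RFH^*(L_0,L_1)$. The terms with $w>0$ form the wrapped complex $CW^*(L_0,L_1)$. (In \cite{BJK23}, $RFC^*$ is first presented as the cone of a map from the terms with $w\leq0$ to $CW^*$. We use the signs of \cite{AS10} for all $w$.) We give $C_w$ \emph{weight} $w$ and $q$ weight one.

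A \emph{flavor} is a map $p:F\to\{1,\dots,k\}$ from a finite set. A \emph{popsicle} of flavor $p$ is the upper half-plane with an output at $\infty$, inputs $z_1<\dots<z_k$ on the real axis, and \emph{sprinkles} $z_{p(f)}+\sqrt{-1}\,t_f$ with $t_f>0$, for $f\in F$. The vertical lines over the inputs are called \emph{sticks}. Popsicles are taken modulo the group $\mathrm{Aff}$ of real translations and dilations. They carry Floer data that are consistent with gluing and invariant under permutations of the sprinkles on each stick.

Let $x_j\in C_{w_j}(L_{j-1},L_j)$ be generators, let $e_j\in\{0,1\}$, and put
\begin{equation}\label{eq:word}
\mathbf x=x_kq^{e_k}\otimes\dots\otimes x_1q^{e_1},\qquad F=\{j\mid e_j=1\}.
\end{equation}
Define $m^k(\mathbf x)\in C_{w_1+\dots+w_k+|F|}(L_0,L_k)$ by counting rigid solutions of Floer's equation on popsicles with one sprinkle for each $j\in F$, with the additional sign $(-1)^*$, where
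\begin{equation}\label{eq:star}
*=\sum_j j|x_j|+\sum_{j\in F}\sum_{l>j}(|x_l|-1).
\end{equation}
For $k\geq2$, the product is
\begin{equation}\label{eq:muk}
\mu^k(\mathbf x)=m^k(\mathbf x)+\sum_{j\in F}\pm\, m^k(\mathbf x\text{ with the $j$-th factor $q$ deleted})\,q .
\end{equation}
For $k=1$ the same recipe gives all the terms of \eqref{eq:mu1} except $-y$. Thus \emph{every term of every $\mu^k$ preserves weight, except the term $-y$ of $\mu^1$, which lowers it by one}. The weights in a series are bounded above, so each weight component of a tensor product of series is a finite sum. The operations therefore extend to series. They define $\RW=\RW(M)$, with objects $L_i$, and the complexes $CW^*$ form a subcategory $\W$. The category $D^\pi\RW$ is the idempotent completion of $H^0\Tw\,\RW$, where $\Tw$ denotes twisted complexes.

\subsection{Rabinowitz Floer cohomology}
Fix $(L_0,L_1)$, and put
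$$V^k_w=H^k(C_w),\qquad V^k_-=\varprojlim_{w\to-\infty}V^k_w,\qquad V^k_+=\varinjlim_{w\to+\infty}V^k_w.$$
Let $\kappa:V^k_-\to V^k_0\to V^k_+$ be the canonical map. It has finite rank. Write $Z^k=\ker\kappa$ and $Q^k=\coker\kappa$.

\begin{lem}\label{lem:ses}
We have $V^k_+=HW^k(L_0,L_1)$, and there is an exact sequence
\begin{equation}\label{eq:ses}
0\to Q^k\to RFH^k(L_0,L_1)\to Z^{k+1}\to0 .
\end{equation}
The first map is induced by the inclusions $C_w\subset RFC^*$, and the second sends $[x+yq]$ to $([y_w])_{w\leq0}$.
\end{lem}

\begin{proof}
The series without $q$ form a subcomplex of $RFC^*$. Up to shift, both this subcomplex and the quotient have cohomology $\widehat V=\prod_{w\leq0}V_w\oplus\bigoplus_{w>0}V_w$, and the connecting map is $\pm(1-c)$. So \eqref{eq:ses} holds with the cokernel and kernel of $1-c$ on $\widehat V$ in place of $Q$ and $Z$.

Apply the snake lemma to the action of $1-c$ on
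$$0\to\bigoplus_{w>0}V_w\to\widehat V\to\prod_{w\leq0}V_w\to0.$$
On the sum, $1-c$ is injective with cokernel $V_+$; this also computes $HW^*$. On the product, its kernel is $V_-$. It is surjective there, since the $V_w$ are finite-dimensional and it is the transpose of the injective map $1-c^\vee$ on $\bigoplus_{w\leq0}V_w^\vee$. The connecting map is $-\kappa$, which identifies the kernel and cokernel of $1-c$ on $\widehat V$ with $Z$ and $Q$.
\end{proof}

\begin{rmk}\label{rmk:unit}
The unit $e\in HW^0(L,L)$ is also a unit for $RFH^*$. Indeed, it is represented in $C_1$, and multiplication by it induces $\pm c$ on $\widehat V$, hence $\pm1$ on $Q$ and $Z$. So it acts invertibly on $RFH^*$, and it is idempotent.
\end{rmk}

\subsection{The involution $\sigma$}\label{subsection:sigma}
The square roots of $\eta^2$ form a double cover of $\widehat M$. Let $\oo$ be the associated local system over $\K$, with monodromy $\pm1$. A Lagrangian plane with grading $\alpha\in\R$ is oriented by a choice of square root $\eta$ at its base point: a basis is positive when $\eta$ takes a value in $e^{\pi\sqrt{-1}\alpha}\R_{>0}$ on it. Thus $\oo$ is the $\K$-orientation line of every graded Lagrangian plane.

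If $\oo$ is trivial, fix a trivialization and put $\sigma=\id$. Otherwise, let $\sigma L$ be $L$ tensored with $\oo|_L$. This is the same Lagrangian with a twisted Pin structure, and we use the same Floer data for it. Parallel transport along chords gives isomorphisms $\sigma:C_w(L_0,L_1)\to C_w(\sigma L_0,\sigma L_1)$. They commute with all operations, because discs are simply connected.

We add the objects $\sigma L_i$ to the collection, so that $\sigma$ is a strict involution of $\RW$. These objects are generated by the $L_i$ in $\W$, and hence in $\RW$. Adding them therefore changes neither $D^\pi\RW$ nor the conditions \eqref{c2} and \eqref{c3}. If $L_i$ is orientable, then $\sigma L_i\cong L_i$ anyway.

\section{Calabi--Yau property of the derived category}\label{section:cy}

We construct the trace in Subsections \ref{subsection:discs} and \ref{subsection:trace}, and show in Subsection \ref{subsection:nondegenerate} that it is non-degenerate. Finite-dimensionality of $HW^k$ or $RFH^k$ is assumed only in Subsection \ref{subsection:extension}.

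\subsection{Discs without outputs}\label{subsection:discs}
Let $S$ be a disc with $k\geq1$ boundary punctures, all of them inputs. Label its boundary arcs by $L_0,\dots,L_k=\sigma L_0$, the first and last labels referring to the same arc. Give the inputs slopes $\nu_1,\dots,\nu_k$.

A Floer datum on $S$ consists of strip-like ends, a family of almost complex structures of contact type, and a one-form $K$ on $S$ with values in $C^\infty(\widehat M)$. It restricts to the given data on the ends, $K$ vanishes on vectors tangent to $\partial S$, and
$$K=(r-1)\gamma\ \text{ on }\{r\geq2\},\qquad \gamma\in\Omega^1(S),\quad d\gamma\leq0.$$
The data on popsicles have the same form. By Stokes' theorem, a suitable $\gamma$ exists exactly when $\nu_1+\dots+\nu_k\leq0$. The forms $K$ then make up a convex set, and the space of Floer data is contractible.

Solutions of $(du-X_K)^{0,1}=0$ stay in $\{r\leq2\}$ by the integrated maximum principle \cite[Lemma 7.2]{AS10}, which uses $d\gamma\leq0$ and not the signs of the slopes. Exactness bounds their energy and excludes sphere and disc bubbles.

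To orient a solution $u$ with inputs $x_1,\dots,x_k$, cap off each end of its linearized operator $D_u$ by the operator that defines $o_{x_j}$. The result is an operator on the closed disc whose boundary condition is a loop of graded Lagrangian planes, so of Maslov index zero. The relative Pin structures identify its determinant line with the top exterior power of any one of these planes \cite[Section 11]{Sei08}. The orientation line of that plane is $\oo$, and it cancels the factor $\oo$ by which $L_k$ differs from $L_0$. Writing $\det$ for graded $\K$-orientation lines, we obtain an isomorphism
\begin{equation}\label{eq:orientation}
\det D_u\otimes o_{x_k}\otimes\dots\otimes o_{x_1}\cong\K[-n]
\end{equation}
compatible with gluing. Since $\oo$ is defined on all of $\widehat M$, the choice of the plane does not matter. Hence \eqref{eq:orientation} is invariant under moving $x_1$ to the front, with the Koszul sign, and replacing it by $\sigma x_1$.

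The following is the usual Poincar\'e duality in Floer theory.

\begin{lem}\label{lem:pd}
For slopes with $\nu'+\nu\leq0$, there are pairings
$$\langle\,,\rangle:HF^{n-k}(L_1,\sigma L_0;\nu')\times HF^k(L_0,L_1;\nu)\to\K,$$
compatible with continuation maps in each variable. They are perfect when $\nu'=-\nu$.
\end{lem}

\begin{proof}
Count rigid solutions on the disc with two inputs. Deforming the Floer datum shows that the induced pairing does not depend on it, and gluing shows compatibility with continuation maps.

For $\nu'=-\nu$, view the disc as $\R\times[0,1]$, with the translation-invariant datum $(H_t\,dt,J_t)$ that defines the complex of slope $\nu$. Parametrized by $(s,t)\mapsto(-s,1-t)$, the negative end becomes an input with Hamiltonian $-H_{1-t}$, of slope $-\nu$. The only rigid solutions are the constant strips. So each chord pairs to $\pm1$ with its reverse and to zero with all other chords. The pairing is thus perfect on the complexes, and hence on cohomology.
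\end{proof}

\subsection{Construction of the trace}\label{subsection:trace}
Let $CC(\RW)$ be the Hochschild complex twisted by $\sigma$. It is spanned by the tensors $\xi_k\otimes\dots\otimes\xi_1$ with $k\geq1$, $\xi_j\in RFC^*(L_{j-1},L_j)$ and $L_k=\sigma L_0$. Put $\#_i=\sum_{l\leq i}(|\xi_l|-1)$. Such a tensor has degree $1+\#_k$, and its differential is
\begin{equation}\label{eq:hochschild}
\begin{split}
\partial(\xi_k\otimes\dots\otimes\xi_1)={}&\sum_{0\leq i<j\leq k}(-1)^{\#_i}\,\xi_k\otimes\dots\otimes\mu^{j-i}(\xi_j,\dots,\xi_{i+1})\otimes\xi_i\otimes\dots\otimes\xi_1\\
&+\sum_{1\leq i\leq j<k}(-1)^{\#_i(\#_k-\#_i)+\#_j-\#_i}\,\mu^{k-j+i}(\sigma\xi_i,\dots,\sigma\xi_1,\xi_k,\dots,\xi_{j+1})\otimes\xi_j\otimes\dots\otimes\xi_{i+1}.
\end{split}
\end{equation}
A term of the second sum arises by rotating the first $i$ factors to the front, with the Koszul sign for the degrees $|\xi_l|-1$, and then applying the rule of the first sum.

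Let $CC^{\mathrm{fin}}$ be the subcomplex spanned by the tensors \eqref{eq:word}. It is graded by total weight, and $\partial$ preserves weight or lowers it by one. In particular, the chains of weight $\leq0$ form a subcomplex $CC^{\mathrm{fin}}_{\leq0}$.

\begin{lem}\label{lem:T}
There is a linear map $T:CC^{\mathrm{fin}}_{\leq0}\to\K$, supported in degree $n$, such that $T\circ\partial=0$ and
\begin{equation}\label{eq:Tpairing}
T(m^2(y,x))=\pm\langle y,x\rangle
\end{equation}
for all cocycles $x\in C_w(L_0,L_1)$ and $y\in C_{-w}(L_1,\sigma L_0)$. The sign depends only on the degrees.
\end{lem}

\begin{proof}
\emph{Domains.} The quotient of the upper half-plane by $z\mapsto z+1$ becomes a disc when a center is added at infinity. For a flavor $p:F\to\{1,\dots,k\}$, let $\mathcal C^{k,p}$ be the space of tuples
$$z_1<\dots<z_k<z_1+1,\qquad t_f\in(0,\infty]\quad(f\in F),$$
modulo real translation. It has dimension $k-1+|F|$. Its points are discs with $k$ inputs and no output, whose sticks are the radii.

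Call a \emph{cluster} a string of at most $k$ consecutive points of the periodic sequence $\dots<z_k<z_1+1<\cdots$, together with some of the sprinkles on their sticks, with at least two members in all. A sequence in $\mathcal C^{k,p}$ can diverge only if a cluster shrinks to a boundary point $z_*$. In that case write its coordinates as
$$z_j=z_*+\rho z_j',\qquad t_f=\rho t'_f,\qquad\rho\to0,$$
and record the popsicle $(z',t')$. The other sprinkles on the sticks of the string keep their heights and end up on the stick over $z_*$. Ordinary popsicles degenerate by the same formulas. So the construction of \cite[Sections 2.3, 2.4 and 6]{AS10} compactifies $\mathcal C^{k,p}$ to a manifold with corners, with one collar parameter $\rho$ for each bubble. Its faces of codimension one are of two types.
\begin{enumerate}[label=(\Alph*)]
\item One cluster has bubbled off. The face is the product of a smaller space $\mathcal C^{k',p'}$ and a space of popsicles. The last input of the main component is the one that carries $z_k$.
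\item One sprinkle has reached the center, $t_f=\infty$. The face is the space with $f$ deleted from $F$.
\end{enumerate}

\emph{Floer data.} Consider all Lagrangian labels and input weights with $w_1+\dots+w_k+|F|\leq0$. By \eqref{eq:slopes}, the slopes satisfy $\sum_j\tau_{w_j}\leq\tau_0^{L_0,L_0}<0$, so Floer data exist. Choose them over the compactified spaces by induction on dimension. On a face (A), use the data of $\RW$ on the popsicle and the data already chosen on the main component, which has the same total weight. On a face (B), use the data already chosen with $f$ deleted. These prescriptions agree on the corners. They extend to collars by gluing, and then to the interior by contractibility.

As in \cite[Sections 2, 3 and 8]{AS10}, we make the choices invariant under permutations of the sprinkles on each stick, and perturb them generically on the main components to make all solutions regular. The symmetry does not obstruct this, since it acts trivially on the underlying discs. By \eqref{eq:orientation}, the space of solutions with inputs \eqref{eq:word} has dimension
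$$(k-1+|F|)+n-\sum_j|x_j|=n-\deg\mathbf x.$$

\emph{The count.} Let $E$ be the space of all $(z,t)$ with $z_1<\dots<z_k$ and $t\in(0,\infty)^F$. Popsicles form $E/\mathrm{Aff}$, and the interior of $\mathcal C^{k,p}$ is open in $E/\R$. In both cases the orientation line of the space of solutions is
$$\det(TE)\otimes\Theta\otimes o_{x_1}^{-1}\otimes\dots\otimes o_{x_k}^{-1}.$$
For popsicles with output $x_0$, we have $\Theta=\det(\operatorname{Lie}\mathrm{Aff})^{-1}\otimes o_{x_0}$. For the new domains, \eqref{eq:orientation} gives $\Theta=\det(\R)^{-1}\otimes\K[-n]$. Orient the new solution spaces by the rule used for $m^k$, including the factor $(-1)^*$, changing only $\Theta$. For $\deg\mathbf x=n$, let $T(\mathbf x)$ be the signed number of solutions. Gluing a pair of pants to the disc with one input gives a disc with two inputs, which proves \eqref{eq:Tpairing}.

\emph{The boundary.} Let $\deg\mathbf x=n-1$, so that the solutions form a one-manifold. At one kind of boundary point, a string of $l$ inputs breaks off and leaves $s$ of its sprinkles on the main component. This covers the faces (A), and also the breaking of a Floer strip, where $l=1$ and the bubble has no sprinkle.
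\begin{itemize}
\item The points with $s=0$ give $T$ of the terms of \eqref{eq:hochschild} in which $\mu^l$ produces $m^l$.
\item The points with $s=1$ give $T$ of the terms in which $\mu^l$ produces a multiple of $q$; see \eqref{eq:muk}.
\item The points with $s\geq2$ cancel in pairs, as in \cite[Lemma 3.7]{AS10}. Exchanging two of the $s$ sprinkles preserves the data on the main component and reverses orientation. It fixes no regular rigid solution, since the direction separating the two sprinkles would then lie in the kernel of the linearized equation.
\end{itemize}
The remaining boundary points lie over the faces (B). They give $T$ of $\mathbf x$ with one factor $q$ deleted, which is the contribution of the term $-y$ in \eqref{eq:mu1}. So the boundary accounts for exactly the terms of $T(\partial\mathbf x)$.

\emph{Signs.} Up to a sign depending only on $k$ and $|F|$, the space $E$ is oriented by listing the $t_f$ and then the $z_j$ in decreasing order of index. Give these coordinates odd degree. Then \eqref{eq:star} is the Koszul sign of the rearrangement
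$$(t_k^{e_k}\cdots t_1^{e_1})(z_k\cdots z_1)(x_k\cdots x_1)\ \longmapsto\ (t_k^{e_k}x_kz_k)\cdots(t_1^{e_1}x_1z_1).$$
Our orientation rule is therefore the Koszul rule for these blocks, and the $j$-th block has the parity of $|x_jq^{e_j}|-1$. There are three cases.

A string $z_{i+1},\dots,z_j$ with $0\leq i<j\leq k$ degenerates inside $E$, without involving $\Theta$. It therefore has the sign $(-1)^{\#_i}$ of the same degeneration in the $A_\infty$-relation \cite[Section 9]{AS10}, up to an overall factor depending only on $n$, $k$ and $|F|$.

A string that passes from $z_k$ to $z_1+1$ is reduced to the first case by relabelling the inputs cyclically. This rotates the blocks, preserves the direction of translation, and applies $\sigma$ as in \eqref{eq:orientation}. We obtain the sign in the second sum of \eqref{eq:hochschild}.

Finally, the face $t_f=\infty$ lies at the opposite end of the $t_f$-interval from the face where $z_f$ bubbles off with its sprinkle alone. That face gives the term $cy$ of \eqref{eq:mu1}. So the face $t_f=\infty$ gives the same term with $c$ replaced by $-\id$, as required. Hence $T(\partial\mathbf x)=0$.
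\end{proof}

\begin{prop}\label{prop:trace}
There is a linear map $\tr:CC(\RW)\to\K$, supported in degree $n-1$, such that $\tr\circ\,\partial=0$ and
\begin{equation}\label{eq:residue}
\tr(x+yq)=(-1)^{n-1}\,T(y_0)\qquad\text{for }x+yq\in RFC^{n-1}(L,\sigma L).
\end{equation}
\end{prop}

\begin{proof}
Extend $T$ by zero in positive weights, and put $\tr=T\circ\partial$ on $CC^{\mathrm{fin}}$. Then $\tr\circ\,\partial=0$. The map $\tr$ vanishes in weights $\leq0$ by Lemma \ref{lem:T}, and in weights $\geq2$ because $\partial$ lowers weight by at most one.

Each weight component of a chain in $CC(\RW)$ lies in $CC^{\mathrm{fin}}$, so we can define its trace to be that of its weight one component. The identity $\tr\circ\,\partial=0$ persists, since it only involves the components of weights one and two. Formula \eqref{eq:residue} follows from \eqref{eq:mu1}.
\end{proof}

\subsection{Non-degeneracy}\label{subsection:nondegenerate}
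Fix $L_0$ and $L_1$. We use the notation of Lemma \ref{lem:ses} for the pair $(L_0,L_1)$, and add a prime for the pair $(L_1,\sigma L_0)$.

\begin{lem}\label{lem:dual}
The pairings of Lemma \ref{lem:pd} induce isomorphisms
$$V'^{\,n-k}_-\cong(V^k_+)^\vee,\qquad V^k_-\cong(V'^{\,n-k}_+)^\vee,\qquad Z'^{\,n-k}\cong(Q^k)^\vee,\qquad Z^k\cong(Q'^{\,n-k})^\vee.$$
\end{lem}

\begin{proof}
We omit degrees. For $y\in V'_-$ and $x\in V_w$ with $w\geq0$, put $\langle y,x\rangle=\langle y_{-w},x\rangle$. This is defined by \eqref{eq:slopes}, and it descends to $V'_-\times V_+$. The slopes $\tau'_{-w}$ and $-\tau_w$ both tend to $-\infty$, so they compute the same inverse limit. Hence
$$V'_-=\varprojlim_w HF(L_1,\sigma L_0;-\tau_w)=\varprojlim_w V_w^\vee=V_+^\vee.$$
In the same way, $V_-=(V'_+)^\vee$. For $y\in V'_-$ and $x\in V_-$, we have
$$\langle y,\kappa x\rangle=\langle y_0,x_0\rangle=\langle\kappa'y,x\rangle.$$
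So $y$ annihilates the image of $\kappa$ if and only if every functional on $V'_+$ annihilates $\kappa'y$, that is, if and only if $\kappa'y=0$. This proves $Z'=Q^\vee$, and the last isomorphism is symmetric.
\end{proof}

\begin{prop}\label{prop:nondegenerate}
The pairing
$$RFH^{n-1-k}(L_1,\sigma L_0)\times RFH^k(L_0,L_1)\to\K,\qquad(\zeta,\xi)\mapsto\tr\mu^2(\zeta,\xi),$$
has zero kernel on both sides.
\end{prop}

\begin{proof}
An element $\xi\in Q^k$ is represented by a cocycle $x\in C_w$ for some $w>0$. Let $\zeta=[x'+y'q]$. By \eqref{eq:muk}, \eqref{eq:residue} and \eqref{eq:Tpairing},
$$\tr\mu^2(\zeta,\xi)=\pm T(m^2(y'_{-w},x))=\pm\langle y'_{-w},x\rangle.$$
So for $\xi\in Q$, the pairing is, up to sign, the duality between $\xi$ and the image of $\zeta$ in $Z'=Q^\vee$. Likewise, for $\zeta\in Q'$ it is the duality between $\zeta$ and the image of $\xi$ in $Z=(Q')^\vee$.

Let $\zeta\neq0$. If its image in $Z'$ is nonzero, then it pairs non-trivially with an element of $Q$. Otherwise $\zeta\in Q'$ by \eqref{eq:ses}. Then some element of $Z=(Q')^\vee$ does not vanish on $\zeta$, and any lift of it to $RFH^k$ pairs non-trivially with $\zeta$. The other side is symmetric.
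\end{proof}

\subsection{Extension to the derived category}\label{subsection:extension}
We use Morita invariance of Hochschild homology in the following form. If $\mathcal A$ is a cohomologically unital $A_\infty$-category, $\mathcal B=\Tw\,\mathcal A$, and $\mathcal P$ is a $\mathcal B$-bimodule, then the inclusion $CC(\mathcal A,\mathcal P)\to CC(\mathcal B,\mathcal P)$ is a quasi-isomorphism. See \cite[Section 4.3]{She20} for the diagonal bimodule. The general case follows by tensoring $\mathcal P$ with the bimodule quasi-isomorphism $\mathcal B\otimes_{\mathcal A}\mathcal B\to\mathcal B$. We apply this to $\mathcal A=\RW$ and $\mathcal P=\hom(-,\sigma-)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{c1} implies \eqref{c2}, since $\Hom(L_i,L_j[k])=RFH^k(L_i,L_j)$. By Lemmas \ref{lem:ses} and \ref{lem:dual}, there is an exact sequence
$$0\to Q^k\to RFH^k(L_0,L_1)\to(Q'^{\,n-1-k})^\vee\to0.$$
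Here $Q$ and $Q'$ are quotients of wrapped Floer cohomology groups by finite-dimensional subspaces. So \eqref{c2} and \eqref{c3} are equivalent.

Assume \eqref{c2}. By Morita invariance, $\tr$ extends to the cohomology of $CC(\Tw\,\RW)$. A closed morphism $X\to\sigma X$ of twisted complexes is a cycle in this complex, so it has a trace. Let $f:X\to Y$ and $g:Y\to\sigma X$ be closed, and write $g\circ f=(-1)^{|f|}\mu^2(g,f)$. Applying $\tr$ to $\partial(g\otimes f)$ gives
\begin{equation}\label{eq:cyclic}
\tr(g\circ f)=(-1)^{|f||g|}\tr(\sigma f\circ g).
\end{equation}
In $H^0\Tw\,\RW$, define
$$\beta_{X,Y}:\Hom(X,Y)\to\Hom(Y,\sigma X[n-1])^\vee,\qquad\beta_{X,Y}(f)(g)=\tr(g\circ f).$$
This is natural in $Y$ by associativity. It is natural in $X$ because \eqref{eq:cyclic} gives $\tr(g\circ f\circ h)=\tr(\sigma h\circ g\circ f)$ for $h$ of degree zero.

If $X$ and $Y$ are shifts of Lagrangians in the collection, then \eqref{eq:cyclic} identifies $\beta_{X,Y}$, up to sign, with a pairing in Proposition \ref{prop:nondegenerate}. By \eqref{c2}, it is an isomorphism of finite-dimensional spaces. The source and the target of $\beta$ take exact triangles in either variable to long exact sequences. By the five lemma, applied first in $Y$ and then in $X$, the map $\beta_{X,Y}$ is an isomorphism of finite-dimensional spaces for all twisted complexes. Being natural, it extends to direct summands. This proves \eqref{c1}.

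For the last assertion, suppose that $D^\pi\RW$ is $(n-1)$-Calabi--Yau. Then \eqref{c2} holds, and hence so does \eqref{c1}. Both $X[n-1]$ and $\sigma X[n-1]$ represent $\Hom(X,-)^\vee$, naturally in $X$, so $\sigma\cong\id$ by the Yoneda lemma. The converse is clear.
\end{proof}

\section{An example}\label{section:example}

Grade the disc cotangent bundle $D^*N$ of a closed manifold by the complexified square of the Riemannian volume form. The zero section is then graded, so $\oo$ is the pullback of the orientation local system of $N$. For orientable $N$ there is no twist. For the simplest non-orientable $N$, the twist is already essential.

\begin{prop}\label{prop:rp2}
Let $M=D^*\R P^2$, $b=0$ and $\operatorname{char}\K\neq2$. A cotangent fiber $L$ generates $\W(M)$ and satisfies condition \eqref{c3}, but $D^\pi\RW(M)$ is not $1$-Calabi--Yau.
\end{prop}

\begin{proof}
The cocores of the critical handles of a Weinstein domain generate its wrapped Fukaya category \cite{CDGG17,GPS24}. A Morse function on $\R P^2$ with one maximum gives a single cocore, which is a fiber.

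The complex $CW^*(L,L)$ splits according to the classes of chords in $\pi_1(\R P^2)=\Z/2$. Lifting to the double cover identifies each of the two summands with the wrapped complex of two fibers of $T^*S^2$, with their standard gradings. Its cohomology is $H_{-*}(\Omega S^2;\K)$ by \cite{AbS06,Abo12}. Thus each summand of $HW^k(L,L)$ has dimension one for $k\leq0$ and vanishes for $k>0$. In particular, \eqref{c3} holds.

Trivialize $\oo|_L$, so that $\sigma L=L$. Then $\sigma$ multiplies a chord by the monodromy of $\oo$ along it, so it acts as $-1$ on the non-contractible summand. By Lemma \ref{lem:dual}, $V_-^k\cong HW^{2-k}(L,L)^\vee=0$ for $k=0,1$. Lemma \ref{lem:ses} then gives
$$RFH^0(L,L)\cong HW^0(L,L).$$
This unital algebra has dimension two, so it is commutative, and $\sigma$ acts non-trivially on it. An isomorphism $\sigma\cong\id$ would make this action inner, and hence trivial. So $\sigma\not\cong\id$, and the last assertion of Theorem \ref{thm:main} applies.
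\end{proof}

\begin{rmk}
The loop space model gives a check on this result, which is not used above. The algebra $H_{-*}(\Omega\R P^2;\K)$ is generated by $g$ in degree $0$ and $x$ in degree $-1$, with $g^2=1$ and $gx=-xg$. The last sign is the action of $\pi_1(\R P^2)$ on $\pi_2(\R P^2)$. After $x$ is inverted, the summand cut out by $(1+g)/2$ has endomorphism algebra $\K[x^{\pm2}]$, which vanishes in degree one. No nonzero object of a $1$-Calabi--Yau category has this property.
\end{rmk}

\end{document}
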